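# A short Lagrangian proof of the propagation of space regularity for nonlinear Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han-Kwan proved that extra space regularity of the initial datum is propagated, for a short time, to the velocity moments of solutions of a class of Vlasov equations. The class includes the Vlasov–Poisson and relativistic Vlasov–Maxwell systems. We give a short, self-contained proof. Beyond the usual local existence estimates, it uses only the chain rule along characteristics and integration by parts in velocity. It also gives more: any number of space derivatives is propagated, no extra mixed derivatives are needed, and the estimate holds at each time.

## 1. Introduction

### 1.1 Setting

Write $z=(x,v)\in\mathbb T^d\times\mathbb R^d$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Set
$$
\|u\|_{\mathcal H^k_\sigma}^2=\sum_{|\gamma|\le k}\|\langle v\rangle^\sigma\partial_z^\gamma u\|_{L^2}^2,
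\qquad
\|u\|_{\mathcal W^{k,\infty}_\sigma}=\sum_{|\gamma|\le k}\|\langle v\rangle^\sigma\partial_z^\gamma u\|_{L^\infty}.
$$
Following Han-Kwan [2], we consider
$$
\partial_tf+a(v)\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad
F=\sum_{j=1}^{\ell}A_j(v)E^j(t,x),\qquad f(0)=f_0. \tag{1}
$$
The field $E=(E^1,\dots,E^\ell)$ is determined by finitely many moments of $f$:
$$
E=\mathcal E(m[f]),\qquad m[f]=\Big(\int f\,\psi_i(v)\,dv\Big)_{1\le i\le q}. \tag{2}
$$
The map $\mathcal E$ also depends on a prescribed initial field $E_0$, which is fixed throughout.

Let $K>n$ be integers; $K$ is called $n'$ in [2]. We use the following part of the hypotheses of [2, §2.1].

**(A)** The functions $a,A_j,\psi_i$ are smooth. The functions $Da$ and $A_j$ are bounded with all their derivatives. For some $r_0\ge0$, we have $\psi_i\in\mathcal W^{k,\infty}_{-r_0}$ for all $k$.

**(B)** For $k\in\{n,K\}$ and all $t>0$,
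$$
\|\mathcal E(m)\|_{L^2(0,t;H^k)}\le\Gamma_k\big(t,\|m\|_{L^2(0,t;H^k)},\|E_0\|_{H^k}\big).
$$

**(C)** For at least one integer $s\in[0,n-1]$ and all $t>0$,
$$
\|\mathcal E(m)-\mathcal E(\tilde m)\|_{L^2(0,t;H^s)}\le\Gamma^\sharp\big(t,\|m-\tilde m\|_{L^2(0,t;H^s)}\big).
$$

Here $\Gamma_k$ and $\Gamma^\sharp$ are polynomials, nonnegative and nondecreasing for nonnegative arguments, and $\Gamma^\sharp(t,0)=0$.

These hypotheses are stated as they are used in the iteration of [2, §3], which corrects two misprints in the monotonicity and normalization of the polynomials. As in that iteration, (B) and (C) are applied to moments of solutions of the linear equation (1). The stability index is not specified in [2], and the proof there uses $s=0$. If stability is instead assumed for the indices larger than $d+1$, the choice $s=n-1$ covers the whole range of Han-Kwan's theorem.

In (B), the field is not assumed to be smoother than the moments. This is the situation for Vlasov–Maxwell.

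### 1.2 Previous results

**Han-Kwan's theorem** [2, Theorem 2.1]. *Assume in addition that $\operatorname{div}_vF=0$, that (B) and its $L^\infty_t$ analogue hold at all large orders, and that $a$ is injective with $|\partial^\alpha a^{-1}(w)|\le C_\alpha(1+|a^{-1}(w)|)^{1+\lambda|\alpha|}$. Let*
$$
n\ge\tfrac32d+4,\qquad r>r_0+\tfrac d2+2(1+\lambda)(1+d),\qquad K>n>\lfloor K/2\rfloor+1 .
$$
*Suppose that $f_0\in\mathcal H^n_r$, $E_0\in H^K$, and*
$$
\partial_x^{2(n-\lfloor K/2\rfloor+k)}\partial_x^\alpha\partial_v^\beta f_0\in\mathcal H^0_r
\quad\text{for }\ |\alpha|+|\beta|=K-n-k,\ \ 1\le k\le2\lfloor K/2\rfloor-n. \tag{3}
$$
*Then, for some $T>0$, (1)–(2) has a unique solution $f\in C([0,T];\mathcal H^n_r)$. For every $\psi\in L^\infty(0,T;\mathcal W^{K,\infty}_{-r_0})$, the norm of $\int f\psi\,dv$ in $L^2(0,T;H^K)$ is bounded by a polynomial in $T$ and the sum of the above norms of the data.*

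When $n$ is even and $K=n+1$, the printed range of $k$ in (3) is empty. The value $k=0$ must then be included, since otherwise the statement is false (see Section 5).

After the local theory, the proof in [2, §§4–7] uses four devices adapted from Han-Kwan and Rousset [3]:

1. second-order differential operators whose coefficients solve a semilinear transport system;
2. a hierarchy of kinetic equations for compositions of these operators;
3. a Burgers equation and further changes of variables that straighten the characteristics;
4. a smoothing estimate for averaging operators, quoted from [3].

More is known when the field gains one derivative over the moments, as for Vlasov–Poisson. In that case [2, Theorem 9.1] removes the mixed derivatives from (3). Baradat, Ertzbischoff and Han-Kwan [1, §2.4.4] go further by recasting the equation as a system of pressureless Euler equations. They remove the upper bound on $K$ and need no regularity in $v$. Their theory assumes the gain of one derivative and does not cover Vlasov–Maxwell. To my knowledge, the proof in [2] is the only previous one for the full class.

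### 1.3 What is new

Put
$$
\|f_0\|_*=\|f_0\|_{\mathcal H^n_r}+\sum_{|\alpha|\le K}\|\partial_x^\alpha f_0\|_{\mathcal H^0_r}.
$$

**Theorem 1.** *Let $K>n>d+1$ and $r>r_0+d/2$, and assume (A)–(C). For every $M>0$ there is $T\in(0,1]$ with the following property. If $\|f_0\|_*+\|E_0\|_{H^K}\le M$, then (1)–(2) has a unique solution $f\in C([0,T];\mathcal H^n_r)$. For every $t\in[0,T]$ and every $\psi=\psi(x,v)\in\mathcal W^{K,\infty}_{-r_0}$,*
$$
\Big\|\int f(t)\,\psi\,dv\Big\|_{H^K}\le C\,\|\psi\|_{\mathcal W^{K,\infty}_{-r_0}}\|f_0\|_*, \tag{4}
$$
*where $C$ does not depend on $M$, $t$, $\psi$ or the data.*

**Theorem 1 contains Han-Kwan's theorem.** The conditions in (3) with $k=2\lfloor K/2\rfloor-n$ include $\partial_x^\alpha f_0\in\mathcal H^0_r$ for all $|\alpha|=K$. By Fourier series in $x$, these norms and $\|f_0\|_{\mathcal H^n_r}$ control $\|f_0\|_*$. Applying (4) to $\psi(t)$ and integrating in time gives the polynomial bound
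$$
\Big\|\int f\psi\,dv\Big\|_{L^2(0,T;H^K)}\le C(1+T)\,\|\psi\|_{L^\infty(0,T;\mathcal W^{K,\infty}_{-r_0})}\|f_0\|_* .
$$

Theorem 1 also removes the upper bound on $K$, the mixed derivatives in (3), and the invertibility of $a$. It lowers the thresholds for $n$ and $r$, and it holds pointwise in time. It does not cover the measure-valued data that [1] allows when the field gains a derivative.

The main contribution is the proof, which uses none of the four devices above and no reformulation of the equation. Sections 2 and 4 below are the usual local existence theory, included for completeness. Section 3 replaces [2, §§4–7].

**The idea.** The solution is $f_0\circ Z$, where $Z=(X,V)$ is the backward flow. The introduction of [2] sets this formula aside because the change of variables $v\mapsto V$ produces a Jacobian. Taking $K$ derivatives of that Jacobian costs $K+1$ derivatives of the field.

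We do not change variables. We differentiate first, and integrate by parts in $v$ only in terms where more than $n$ derivatives have fallen on $f_0$. In those terms correspondingly fewer derivatives have fallen on the flow, so the coefficients have regularity to spare.

Integrating away $v$-derivatives in a moment is familiar from the vector field method; see [5] and [6, Proposition 3.18]. In [2, §9] it is used to trade $v$-derivatives of the datum for $x$-derivatives, after the reductions 1–3 and with the elliptic gain. The new observation is that this trade, applied directly to $f_0\circ Z$, closes without any gain.

From now on, the indices are as in Theorem 1. Constants in $\lesssim$ depend only on the indices, the dimension, and the functions in (A).

## 2. Two standard estimates

Let $\Omega_p=\mathbb T^d\times(p+(0,1)^d)$ for $p\in\mathbb Z^d$. For $u\in H^k_{\rm loc}$,
$$
\|u\|_{\mathcal H^k_\sigma}^2\simeq\sum_p\langle p\rangle^{2\sigma}\|u\|_{H^k(\Omega_p)}^2 .
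$$
Our coefficients do not decay in $v$, so we measure them in uniformly local norms, as in Kato [4]:
$$
\|u\|_{\mathcal U^k_\sigma}=\sup_p\,\langle p\rangle^{\sigma}\|u\|_{H^k(\Omega_p)},\qquad \mathcal U^k=\mathcal U^k_0 .
$$
Clearly $\|u\|_{\mathcal U^k_\sigma}\lesssim\|u\|_{\mathcal W^{k,\infty}_\sigma}$ and $\|F(t)\|_{\mathcal U^k}\lesssim\|E(t)\|_{H^k}$. Since $r-r_0>d/2$, the Cauchy–Schwarz inequality gives
$$
\Big\|\int u\,dv\Big\|_{H^k}\lesssim\|u\|_{\mathcal H^k_{r-r_0}}. \tag{5}
$$

**Lemma 2 (products).** *Let $k_1,k_2\ge k\ge0$ be integers with $k_1+k_2>k+d$. Then*
$$
\|cu\|_{\mathcal H^k_{\sigma+\sigma'}}\lesssim\|c\|_{\mathcal U^{k_1}_{\sigma}}\|u\|_{\mathcal H^{k_2}_{\sigma'}},
$$
*and the same holds with $\mathcal U$ in place of $\mathcal H$.*

*Proof.* It suffices to show that multiplication is bounded from $H^{k_1}\times H^{k_2}$ to $H^k$ on one cell. Leibniz's rule reduces this to $k=0$. The cell has dimension $2d$ and $k_1+k_2>d$, so Sobolev embedding gives
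$$
H^{k_1}\subset L^{2(k_1+k_2)/k_2},\qquad H^{k_2}\subset L^{2(k_1+k_2)/k_1},
$$
where a zero denominator means $L^\infty$. Now apply Hölder's inequality. ∎

In the rest of this section and in Section 3, $E$ is a given field with
$$
T\le1,\qquad \|E\|_{L^1(0,T;H^K)}\le\delta. \tag{6}
$$
Here $\delta\le1$ is a small constant, depending on the same quantities as the constants in $\lesssim$.

The vector field $b=(a,F)$ is $C^1$ in $z$, with $Db\in L^1_tL^\infty_z$. It therefore generates a flow of $C^1$ diffeomorphisms. Let $Z_{\tau,t}(z)$ be the position at time $\tau$ of the trajectory passing through $z$ at time $t$, and put $\mathcal T=\partial_t+b\cdot\nabla_z$. The solution of (1) is $f(t)=f_0\circ Z_{0,t}$. More generally, integration along trajectories gives
$$
u(t)=u(0)\circ Z_{0,t}+\int_0^t(\mathcal Tu)(\tau)\circ Z_{\tau,t}\,d\tau \tag{7}
$$
whenever $u$ and $\nabla_zu$ are continuous and $\partial_tu\in L^1_tC^0_{\rm loc}$.

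**Lemma 3 (the flow).** *If $\delta$ is small enough, the following hold uniformly for $0\le\tau\le t\le T$ and for all $E$ satisfying (6).*

1. *For $0\le k\le K$, the map $g\mapsto g\circ Z_{\tau,t}$ is bounded on $\mathcal H^k_\sigma$ and on $\mathcal U^k_\sigma$.*
2. *Write $Z=(X,V)=Z_{0,t}$. The entries of $DZ$ and $(D_vV)^{-1}$ are bounded in $\mathcal U^{K-1}$.*

*Moreover, if $f_0\in\mathcal H^n_r$, then $t\mapsto f_0\circ Z_{0,t}$ is continuous in $\mathcal H^n_r$.*

*Proof.* First let $E$ be smooth and $g\in C_c^\infty$. Then $u(t)=g\circ Z_{\tau,t}$ is smooth and compactly supported, and $\mathcal Tu=0$. For $|\gamma|\le k$, the function $\mathcal T\partial^\gamma u$ is a linear combination of terms $\partial^\mu b\cdot\nabla\partial^{\gamma-\mu}u$ with $0\ne\mu\le\gamma$. We have
$$
\|\partial^\mu b\|_{\mathcal U^{K-|\mu|}}\lesssim1+\|E\|_{H^K},\qquad
\|\nabla\partial^{\gamma-\mu}u\|_{H^{|\mu|-1}}\lesssim\|u\|_{H^k}.
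$$
The two indices add up to $K-1>d$, so Lemma 2 bounds the product in $L^2$. Also $\|\operatorname{div}b\|_{L^\infty}\lesssim\|E\|_{H^K}$. The $L^2$ energy identity therefore gives
$$
\frac d{dt}\|u\|_{H^k}^2\lesssim(1+\|E\|_{H^K})\|u\|_{H^k}^2 .
$$
By Gronwall's lemma, $\|g\circ Z_{\tau,t}\|_{H^k}\lesssim\|g\|_{H^k}$.

For general $E$, mollify it. The flows converge uniformly, and the bound passes to the weak limit. By density it then holds for all $g\in H^k$.

For small $\delta$, the velocity changes by at most $1$ along a trajectory. Choose $\chi\in C_c^\infty((-2,3)^d)$ equal to $1$ on $[-1,2]^d$. Applying the bound to $\chi(v-p)g$ gives
$$
\|g\circ Z_{\tau,t}\|_{H^k(\Omega_p)}\lesssim\sum_{|p'-p|_\infty\le2}\|g\|_{H^k(\Omega_{p'})}.
$$
This proves part 1.

With $X$ lifted to $\mathbb R^d$, the characteristic equations give
$$
V=v-\int_0^tF(\tau)\circ Z_{\tau,t}\,d\tau,\qquad
X=x-ta(v)+\int_0^t\tau\,\big(Da\,F(\tau)\big)\circ Z_{\tau,t}\,d\tau .
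$$
By part 1, both integrals are $O(\delta)$ in $\mathcal U^K$. Hence $\|DZ\|_{\mathcal U^{K-1}}\lesssim1$ and $\|D_vV-I\|_{\mathcal U^{K-1}}\lesssim\delta$. By Lemma 2, $\mathcal U^{K-1}$ is a Banach algebra, up to an equivalent norm. For small $\delta$, the Neumann series for $(D_vV)^{-1}$ converges in it. This proves part 2.

Finally, let $f_0\in C_c^\infty$. Then $f_0\circ Z_{0,t}$ has support in a fixed compact set, is continuous in $t$ with values in $L^2$, and is bounded in $H^{n+1}$. By interpolation it is continuous in $\mathcal H^n_r$. Density and part 1 give the general case. ∎

We now fix such a $\delta$.

## 3. The moment estimate

**Proposition 4.** *If $E$ satisfies (6) and $\|f_0\|_*<\infty$, then $f(t)=f_0\circ Z_{0,t}$ satisfies (4).*

*Proof.* Fix $t$ and write $Z=(X,V)=Z_{0,t}$. By truncation in $v$ and mollification, $C_c^\infty$ is dense for $\|\cdot\|_*$. By (5) and Lemma 3, the linear map $f_0\mapsto\int\psi\,f_0\circ Z\,dv$ is continuous from $\mathcal H^0_r$ to $L^2$. We may therefore assume $f_0\in C_c^\infty$.

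For $\gamma\in\mathbb N^{2d}$ and a coefficient $c=c(x,v)$, put
$$
I_\gamma(c)=\int c\,(\partial^\gamma f_0)\circ Z\,dv,\qquad |c|_k=\|c\|_{\mathcal U^k_{-r_0}} .
$$
We must bound $I_0(\psi)$ in $H^K$. Each function $(\partial^\gamma f_0)\circ Z$ is $C^1$ with compact support, so identities (8) and (9) below hold for every $c\in H^1_{\rm loc}$.

**Two identities.** Let $e_1,\dots,e_{2d}$ be the unit multi-indices. The chain rule in $x$ gives
$$
\partial_{x_i}I_\gamma(c)=I_\gamma(\partial_{x_i}c)+\sum_{l=1}^{2d}I_{\gamma+e_l}(c\,\partial_{x_i}Z_l). \tag{8}
$$

Let $P_i$ be the $i$-th column of $(D_vV)^{-1}$, and let $Q_i=-(D_vX)P_i$, with components $Q_{ij}$. For smooth $g$, the chain rule in $v$ gives
$$
(\partial_{v_i}g)\circ Z=Q_i\cdot(\nabla_xg)\circ Z+P_i\cdot\nabla_v(g\circ Z).
$$
Take $g=\partial^\mu f_0$, multiply by $c$, and integrate by parts in $v$:
$$
I_{\mu+e_{d+i}}(c)=\sum_{j=1}^dI_{\mu+e_j}(c\,Q_{ij})-I_\mu\big(\operatorname{div}_v(cP_i)\big). \tag{9}
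$$
Thus a $v$-derivative of $f_0$ either becomes an $x$-derivative or moves onto the coefficient.

By Lemmas 2 and 3, every entry $w$ of $DZ$, $P_i$ or $Q_i$ is bounded in $\mathcal U^{K-1}$. Consequently
$$
|wc|_k\lesssim|c|_k\qquad(0\le k\le K-1). \tag{10}
$$

**Claim.** *If $|\gamma|\ge1$, $k\ge0$ and $k+|\gamma|\le K$, then*
$$
\|I_\gamma(c)\|_{H^k}\lesssim|c|_{k+|\gamma|-1}\,\|f_0\|_* . \tag{11}
$$

*Step 1: $k=0$ and $|\gamma|\le n$.* We have $(|\gamma|-1)+(n-|\gamma|)=n-1>d$. So (5) and Lemmas 2 and 3 give
$$
\|I_\gamma(c)\|_{L^2}\lesssim|c|_{|\gamma|-1}\,\|\partial^\gamma f_0\|_{\mathcal H_r^{n-|\gamma|}}\lesssim|c|_{|\gamma|-1}\|f_0\|_* .
$$

*Step 2: $k=0$ and $n<|\gamma|\le K$.* We argue by induction on the number of $v$-derivatives in $\partial^\gamma$.

If there are none, then $\|\partial^\gamma f_0\|_{\mathcal H^0_r}\le\|f_0\|_*$. Since $|\gamma|-1>d$, (5) and Lemmas 2 and 3 again give (11).

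Otherwise write $\gamma=\mu+e_{d+i}$ and apply (9). Every multi-index on the right has one fewer $v$-derivative, so it is covered by Step 1 or by the induction hypothesis. Using (10), we obtain
$$
\|I_\gamma(c)\|_{L^2}\lesssim\Big(\sum_j|cQ_{ij}|_{|\gamma|-1}+|\operatorname{div}_v(cP_i)|_{|\gamma|-2}\Big)\|f_0\|_*
\lesssim|c|_{|\gamma|-1}\|f_0\|_* .
$$

*Step 3: $k\ge1$.* We argue by induction on $k$. By (8) and the case $k-1$,
$$
\|\partial_{x_i}I_\gamma(c)\|_{H^{k-1}}\lesssim\Big(|\partial_{x_i}c|_{k+|\gamma|-2}+\sum_l|c\,\partial_{x_i}Z_l|_{k+|\gamma|-1}\Big)\|f_0\|_* .
$$
Since $k+|\gamma|-1\le K-1$, (10) bounds this by a constant times $|c|_{k+|\gamma|-1}\|f_0\|_*$. Together with the case $k=0$, this proves the claim.

**Conclusion.** We show by induction on $k$ that
$$
\|I_0(c)\|_{H^k}\lesssim|c|_k\|f_0\|_*\qquad(0\le k\le K).
$$
For $k=0$ this follows from (5) and Lemmas 2 and 3, because $n>d$. For $1\le k\le K$, use (8) with $\gamma=0$. Apply the induction hypothesis to the first term and (11) to the others:
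$$
\|\partial_{x_i}I_0(c)\|_{H^{k-1}}\lesssim\Big(|\partial_{x_i}c|_{k-1}+\sum_l|c\,\partial_{x_i}Z_l|_{k-1}\Big)\|f_0\|_*\lesssim|c|_k\|f_0\|_* .
$$
Taking $k=K$ and $c=\psi$ gives (4). ∎

## 4. Proof of Theorem 1

For $E$ satisfying (6), let $f_E$ be the solution of (1). By Lemma 3 and Proposition 4, $f_E\in C([0,T];\mathcal H^n_r)$ and
$$
\|f_E\|_{L^\infty(0,T;\mathcal H^n_r)}+\|m[f_E]\|_{L^\infty(0,T;H^K)}\le C_0M, \tag{12}
$$
with $C_0$ independent of $E$, $T$ and $M$.

**An invariant ball.** Put $R=\Gamma_K(1,C_0M,M)$, and take $T\le1$ with $\sqrt T\,R\le\delta$. Let
$$
\mathcal B=\{E:\ \|E\|_{L^2(0,T;H^K)}\le R\},
$$
with the distance of $L^2(0,T;H^s)$. This space is complete, by weak compactness in $L^2(0,T;H^K)$. By Cauchy–Schwarz, every $E\in\mathcal B$ satisfies (6). By (12) and (B), the map
$$
\Phi(E)=\mathcal E(m[f_E])
$$
sends $\mathcal B$ into itself. (If the model requires $\operatorname{div}_vF=0$, add this closed linear condition to the definition of $\mathcal B$.)

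**Differences.** Let $E\in\mathcal B$ and $f=f_E$. Let $\tilde f\in C([0,T];\mathcal H^n_r)$ solve (1) with the same datum and any field $\tilde E\in L^2(0,T;H^n)$. Then $h=f-\tilde f$ satisfies
$$
\mathcal Th=(\tilde F-F)\cdot\nabla_v\tilde f,\qquad h(0)=0,
$$
where $\mathcal T$ is the transport operator of $E$. Since $n>d+1$, we have $\mathcal H^n_r\subset C^1$, so (7) applies. Lemma 3, and Lemma 2 with $(k_1,k_2,k)=(s,n-1,s)$, give
$$
\|h(t)\|_{\mathcal H^s_r}\lesssim\sqrt t\,\|\tilde f\|_{L^\infty(0,T;\mathcal H^n_r)}\|E-\tilde E\|_{L^2(0,t;H^s)}. \tag{13}
$$
By (A) and (5), $\|m[h]\|_{H^s}\lesssim\|h\|_{\mathcal H^s_r}$. The polynomial $\Gamma^\sharp(t,y)$ is divisible by $y$, so (C) gives
$$
\|\mathcal E(m[f])-\mathcal E(m[\tilde f])\|_{L^2(0,t;H^s)}\le\kappa\,\|h\|_{L^2(0,t;\mathcal H^s_r)}. \tag{14}
$$
Here $\kappa$ depends on $f$ and $\tilde f$ only through a bound for their norms in $L^\infty(0,T;\mathcal H^n_r)$, and it is uniform for $t\le T\le1$.

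**Existence.** For $E,\tilde E\in\mathcal B$, estimates (12)–(14) give
$$
\|\Phi(E)-\Phi(\tilde E)\|_{L^2(0,T;H^s)}\le C(M)\,T\,\|E-\tilde E\|_{L^2(0,T;H^s)}.
$$
Reduce $T$ so that $C(M)T\le1/2$. Then $\Phi$ has a fixed point $E\in\mathcal B$. The function $f=f_E$ solves (1)–(2), and it satisfies (4) by Proposition 4.

**Uniqueness.** Let $\tilde f\in C([0,T];\mathcal H^n_r)$ be any solution of (1)–(2) with the same data. Its field belongs to $L^2(0,T;H^n)$ by (5) and (B). Combining (13) and (14) gives
$$
\|h(t)\|_{\mathcal H^s_r}^2\le C'\int_0^t\|h(\tau)\|_{\mathcal H^s_r}^2\,d\tau .
$$
Gronwall's lemma yields $h=0$. This completes the proof of Theorem 1. ∎

## 5. Two limits of the theorem

The following example is not needed for the proof. It justifies the correction to (3) made in §1.2, and it shows that the restriction to short times cannot be dropped.

Take $d=1$, $a(v)=v$, $\ell=1$, $A_1=1$ and $\mathcal E(m)=E_0$, where $E_0\in C^\infty(\mathbb T)$ equals $-x$ for $|x|\le1/4$. This model belongs to the class of [2]. If $f_0$ is supported in the disc $x^2+v^2<1/16$, the solution is global and is a rotation of $f_0$.

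Regard $\rho=\int f\,dv$ as a compactly supported function on $\mathbb R$. Its Fourier transform is $\hat\rho(t,\xi)=\hat f_0(\xi\cos t,\xi\sin t)$. For $0<T\le\pi/2$, Plancherel's theorem and polar coordinates give
$$
2\pi\int_0^T\|\partial_x^{n+1}\rho(t)\|_{L^2}^2\,dt\ \ge\int_{0<\arg\zeta<T}|\zeta|^{2n+1}|\hat f_0(\zeta)|^2\,d\zeta . \tag{15}
$$
Choose real functions $g\in H^n(\mathbb R)\setminus H^{n+1/2}(\mathbb R)$ and $\chi\in C^\infty(\mathbb R)$, both supported in $[-1/8,1/8]$, with $\int\chi\ne0$.

**Extra regularity is needed even for $K=n+1$.** Let $f_0=g(x)\chi(v)$, which belongs to $\mathcal H^n_r$. The sector in (15) contains a half-strip $\{\zeta_1>\zeta_*,\ 0<\zeta_2<1\}$, on which the integral diverges. Thus $\rho\notin L^2(0,T;H^{n+1})$ for every $T>0$. In particular, (3) cannot be read as an empty condition.

**The regularity need not persist for a global solution.** Let $f_0=\chi(x)g(v)$. Then $\|f_0\|_*<\infty$ for every $K$, but the right side of (15) is infinite for $T=\pi/2$. So the question of global propagation raised in [2, Remark 2.3] has a negative answer in the abstract class. The example does not decide that question for Vlasov–Poisson itself.

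## References

Section and statement numbers for [2] refer to the arXiv version.

[1] A. Baradat, L. Ertzbischoff and D. Han-Kwan, *Multiphasic formulation of Vlasov equations and applications*, arXiv:2609.12659 (2026).

[2] D. Han-Kwan, *On propagation of higher space regularity for nonlinear Vlasov equations*, Anal. PDE 12 (2019), 189–244; arXiv:1710.04762.

[3] D. Han-Kwan and F. Rousset, *Quasineutral limit for Vlasov–Poisson with Penrose stable data*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 1445–1495.

[4] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975), 181–205.

[5] J. Smulevici, *Small data solutions of the Vlasov–Poisson system and the vector field method*, Ann. PDE 2 (2016); arXiv:1504.02195.

[6] M. Taylor and R. Velozo Ruiz, *Phase mixing and the Vlasov equation in cosmology*, arXiv:2512.04214 (2025).
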